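\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\title[The exact sequence for fundamental C*-algebras]{A short proof of the exact sequence in KK-theory for fundamental C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
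\newcommand{\rev}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathrm{vert}}

\begin{document}

\begin{abstract}
Fima and Germain obtained six-term exact sequences in KK-theory for the full and the vertex-reduced fundamental C*-algebras of a finite graph of C*-algebras with arbitrary conditional expectations. We give a short, self-contained proof based on one Toeplitz extension and one path of $2\times 2$ unitary matrices. It treats all edges and both algebras at once, and does not presuppose the case of amalgamated free products. It also applies to countably infinite graphs.
\end{abstract}

\maketitle

\section{Introduction}

The computation by Pimsner and Voiculescu \cite{PV82} of the K-theory of reduced crossed products by free groups was extended by Pimsner \cite{Pi86} to groups acting on trees. For free products of C*-algebras the analogous exact sequence was conjectured by Cuntz \cite{Cu82}, and important cases were settled by Germain \cite{Ge96, Ge97} and Thomsen \cite{Th03}.

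The graphs of C*-algebras of Fima and Freslon \cite{FF14} give a common setting for these results. Each vertex $p\in V$ carries an algebra $A_p$, and each positive edge $e\in E^+$ carries an algebra $B_e$ with embeddings $s_e$, $r_e$ into the algebras at its two ends. Suppose that the graph is finite and that the images of these embeddings are ranges of conditional expectations, which need not be GNS-faithful. Let $P_\bullet$ be the full or the vertex-reduced fundamental C*-algebra. Put $A=\bigoplus_{V}A_p$, $B=\bigoplus_{E^+}B_e$, and let $d\in KK(B,A)$ have components $s_e-r_e$. Fima and Germain \cite{FG18} proved that, for every separable $C$, the sequences
$$\begin{array}{ccccc}
KK^0(C,B)&\overset{d}{\longrightarrow}&KK^0(C,A)&\longrightarrow&KK^0(C,P_\bullet)\\
\uparrow&&&&\downarrow\\
KK^1(C,P_\bullet)&\longleftarrow&KK^1(C,A)&\overset{d}{\longleftarrow}&KK^1(C,B)
\end{array}$$
and
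$$\begin{array}{ccccc}
KK^0(B,C)&\overset{d}{\longleftarrow}&KK^0(A,C)&\longleftarrow&KK^0(P_\bullet,C)\\
\downarrow&&&&\uparrow\\
KK^1(P_\bullet,C)&\longrightarrow&KK^1(A,C)&\overset{d}{\longrightarrow}&KK^1(B,C)
\end{array}$$
are exact, and they described the vertical arrows by explicit Kasparov modules.

Their proof is an induction on the number of edges. It starts from the main results of \cite{FG20}: the suspension of a full amalgamated free product is KK-equivalent to a mapping cone, and the full and vertex-reduced free products are KK-equivalent. HNN extensions are reached through an isomorphism of Ueda \cite{Ue08}, and general graphs through a d\'evissage of the algebras and of the boundary maps. The simplest alternative we know is due to Hasegawa \cite{Ha19} and concerns the first step, for reduced free products with GNS-faithful expectations. He identifies a larger algebra with a Cuntz--Pimsner algebra by gauge-invariant uniqueness, and then combines the KK-theory of such algebras \cite{Pi97} with the homotopy of \cite{Ha16, FG20}.

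Here we prove the whole theorem directly, with the same boundary maps. The argument needs no d\'evissage, no mapping cone and no Cuntz--Pimsner algebra. We quote only the textbook facts listed in Section \ref{SecKK}.

In Section 2 we recall the definitions, starting from a family of partial isometries $v_e$ on a module of paths. Every representation of the fundamental algebra that we use is a finite rank correction of this family.

In Section 3 the $v_e$ give a semisplit extension $\pi:\T\to\PP$, where $\PP$ is a matrix algebra over $P_\bullet$. Its kernel is KK-equivalent to $B\oplus B$ through two maps $j_\pm:B\to\T$, and the canonical map $i:A\to\PP$ lifts to $\iota:A\to\T$. We write down a class $\alpha\in KK(\T,A)$ such that
$$\alpha\iota=1,\qquad \alpha j_+=d,\qquad\alpha j_-=0,\qquad \iota d=j_+-j_-,\qquad i\alpha=\pi.$$
The first four identities are read off from the definitions.

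In Section 4 we prove the fifth by a rotation. The theorem then follows from the six-term sequences of $\T$, with one line for each place. In Section 5 we deduce that the full and vertex-reduced algebras are KK-equivalent, for finite and countably infinite graphs alike.

Several ingredients are borrowed. The path modules come from \cite{FF14} and the boundary classes from \cite{FG18}. Mapping a Toeplitz algebra back to its coefficients by a pair of representations is the method of \cite{PV82, Pi86, Pi97}; see also \cite{BNW13, Ha19}. The rotation is a form of the Julg--Valette homotopy \cite{JV84}, as adapted in \cite{Ve04, FF14, Ha16, FG20}. The idea of testing it on a tensor square of the path module is taken from \cite{Ha16}. The simplification has two sources. First, the five identities suffice, so that we never compute the KK-theory of $\T$ and never need a universal property for it. Second, the rotation descends to the vertex-reduced algebra because, on the tensor square, it is implemented by explicit scalar matrices (Lemma \ref{LemAbs}).

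\section{Preliminaries}

\subsection{Notations and conventions}
The C*-algebras that occur as arguments of $KK$ are separable, and Hilbert modules are countably generated. The adjointable and the compact operators on a Hilbert module $X$ are denoted by $\LL(X)$ and $\K(X)$, and $\theta_{\zeta,\zeta'}=\zeta\langle\zeta',\cdot\,\rangle$. Direct sums of C*-algebras are $c_0$-sums. We write Kasparov products as compositions, so $zy$ means $y\ot z$, and we use the same letter for a $*$-homomorphism and its class.

\subsection{Some facts from KK-theory}\label{SecKK}
The following can be found in \cite[Sections 17--19]{Bl98}.

\textbf{(F1)} Let $X$ be a Hilbert $D'$-module and let $\phi,\psi:D\to\LL(X)$ be $*$-homomorphisms that agree modulo $\K(X)$; it is enough to check this on generators. They define a class $[\phi,\psi]=-[\psi,\phi]\in KK(D,D')$. This class vanishes if $\phi=\psi$ and is additive under direct sums. It is invariant under unitary equivalence of pairs and along pointwise norm continuous paths of pairs. A $*$-homomorphism $g$ with values in the compact operators has the class $[g,0]$. For $*$-homomorphisms $f:D''\to D$ and $g:D'\to\K(Y)$ one has $[\phi,\psi]f=[\phi f,\psi f]$ and $g[\phi,\psi]=[\phi\ot1,\psi\ot1]$, the last pair acting on $X\ot_gY$.

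\textbf{(F2)} Let $0\to J\to T\to D\to0$ be an extension with a completely positive contractive section, and let $\partial\in KK^1(D,J)$ be its class. Composition with $J\to T$, $T\to D$ and $\partial$ gives six-term exact sequences for $KK^*(C,-)$ and $KK^*(-,C)$ (\cite{CS86}, \cite[Theorem 19.5.7]{Bl98}). Suppose that $\rho:D\to\LL(X)$ commutes modulo compacts with a projection $Q$, that $QX$ is a full Hilbert $D'$-module, that $J=\K(QX)$, and that the Busby invariant is $Q\rho(\cdot)Q$. Then the Morita equivalence $QX$, which is invertible in $KK(J,D')$, carries $\partial$ to $[(X,\rho,2Q-1)]\in KK^1(D,D')$.

\textbf{(F3)} For a countable family $(D_k)$, restriction identifies $KK(\bigoplus_kD_k,D')$ with $\prod_kKK(D_k,D')$ \cite[Theorem 19.7.1]{Bl98}.

\subsection{Fundamental C*-algebras}
Let $\Gr$ be a connected, at most countable graph with vertex set $V$ and edge set $E$. An edge $e$ has a source $s(e)$, a range $r(e)$ and an opposite edge $\rev e\neq e$. The set $E^+$ contains one edge from each pair $\{e,\rev e\}$. We are given separable unital C*-algebras $A_p$ ($p\in V$) and $B_e=B_{\rev e}$ ($e\in E$), unital embeddings $s_e:B_e\to A_{s(e)}$, and conditional expectations $\EE_e:A_{s(e)}\to s_e(B_e)$. No faithfulness of any kind is required of the $\EE_e$. Put
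$$r_e=s_{\rev e},\qquad A=\bigoplus_{p\in V}A_p,\qquad B=\bigoplus_{e\in E^+}B_e,$$
and let $1_p\in A$ be the unit of $A_p$. The algebra $B$ acts by compact operators on the Hilbert $A$-module $\bigoplus_{e\in E^+}A_{s(e)}$, with $B_e$ acting on the $e$-th summand through $s_e$. This defines $\bs\in KK(B,A)$. In the same way the $r_e$ define $\br\in KK(B,A)$. We set $d=\bs-\br$.

Fix a maximal subtree of $\Gr$. The \emph{full fundamental C*-algebra} $P$ is the universal unital C*-algebra generated by unital images of the $A_p$ and unitaries $w_e=w_{\rev e}^*$, subject to $s_e(b)w_e=w_er_e(b)$ for $b\in B_e$, and to $w_e=1$ for $e$ in the subtree. It is more convenient to keep the units $1_p$ orthogonal. So let $\PP_{\max}$ be the universal C*-algebra generated by an image of $A$ and elements $u_e$ ($e\in E$) with
\begin{equation}\label{EqU}
u_e^*=u_{\rev e},\qquad u_eu_e^*=1_{s(e)},\qquad s_e(b)u_e=u_er_e(b)\quad(b\in B_e).
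\end{equation}
The two algebras are compared in Lemma \ref{LemMatrix}.

\textbf{The edge module.} Let $X_e$ be the GNS Hilbert $B_e$-module of $s_e^{-1}\circ\EE_e$, with its left action of $A_{s(e)}$ and its cyclic vector $\eta_e$. We have $\langle\eta_e,\eta_e\rangle=1$ and $s_e(b)\eta_e=\eta_eb$. Hence $X_e=\eta_eB_e\oplus X_e^\circ$, and both summands are invariant under $s_e(B_e)$. For edges with $r(e)=s(f)$, put $X_{e,f}=X_f^\circ$ if $f=\rev e$ and $X_{e,f}=X_f$ otherwise, and let $B_e$ act on the left through $r_e$. For a path $\omega=(e_1,\dots,e_n)$ with $n\geq1$, put
$$X_\omega=X_{e_1}\underset{B_{e_1}}{\ot}X_{e_1,e_2}\underset{B_{e_2}}{\ot}\cdots\underset{B_{e_{n-1}}}{\ot}X_{e_{n-1},e_n}.$$
Let $R_e$ be the direct sum of the $X_\omega$ over the paths whose last edge is $e$. It is a Hilbert $B_e$-module, so
$$K=\bigoplus_{e\in E}R_e=\bigoplus_{e\in E^+}K_e,\qquad\text{where }K_e=R_e\oplus R_{\rev e},$$
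is a Hilbert $B$-module. The algebra $A$ acts on the first factor of each $X_\omega$ through its summand $A_{s(e_1)}$.

Let $L_e\subset 1_{s(e)}K$ be the closed span of the tensors whose first factor lies in $X_e^\circ$, or in $X_f$ for some $f\neq e$ with $s(f)=s(e)$. The tensors that can follow a first factor in $X_e$ are exactly those of $L_{\rev e}$. Therefore
$$1_{s(e)}K=\eta_eB_e\oplus(\eta_e\ot L_{\rev e})\oplus L_e,\qquad
1_{r(e)}K=\eta_{\rev e}B_e\oplus L_{\rev e}\oplus(\eta_{\rev e}\ot L_e).$$
Define a partial isometry $v_e\in\LL(K)$, vanishing on the complement of $1_{r(e)}K$, by
$$v_e\eta_{\rev e}=0,\qquad v_e\zeta=\eta_e\ot\zeta\quad(\zeta\in L_{\rev e}),\qquad v_e(\eta_{\rev e}\ot\zeta)=\zeta\quad(\zeta\in L_e).$$
It preserves every $R_f$. Since $s_e(b)\eta_e\ot\zeta=\eta_e\ot r_e(b)\zeta$, it satisfies \eqref{EqU} up to a rank one defect:
\begin{equation}\label{EqV}
v_e^*=v_{\rev e},\qquad v_ev_e^*=1_{s(e)}-\theta_{\eta_e,\eta_e},\qquad s_e(b)v_e=v_er_e(b).
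\end{equation}

\textbf{The vertex module.} Consider the Hilbert $A$-module
$$H=A\oplus\bigoplus_{e\in E}R_e\ot_{r_e}A_{r(e)},$$
with $A$ acting on the left of every summand. If $F\in\LL(K)$ preserves every $R_e$, put $\widetilde F=0\oplus\bigoplus_e(F|_{R_e}\ot1)\in\LL(H)$. Let $\lambda(u_e)$ be the sum of $\widetilde v_e$ and the two rank one operators
$$a\mapsto\eta_e\ot a\quad(a\in A_{r(e)}),\qquad\qquad\eta_{\rev e}\ot a\mapsto a\quad(a\in A_{s(e)}).$$
These fill the defect of $\widetilde v_e$, so \eqref{EqU} holds and we obtain $\lambda:\PP_{\max}\to\LL(H)$. Put $\PP_{\vt}=\lambda(\PP_{\max})$.

For $p,q\in V$, let $g_{pq}\in\PP_{\max}$ be the product of the $u_e$ along the geodesic from $p$ to $q$ in the subtree, with $g_{pp}=1_p$. The $g_{pq}$ are matrix units. The universal property of $P$ gives $c_p:P\to1_p\PP_{\max}1_p$ with
$$c_p(a)=g_{pq}\,a\,g_{qp}\quad(a\in A_q),\qquad c_p(w_e)=g_{p\,s(e)}\,u_e\,g_{r(e)\,p}.$$
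Let $\lambda_p$ be the representation $\lambda\circ c_p$ of $P$ on $1_pH1_p$. The \emph{vertex-reduced fundamental C*-algebra} is $P_{\vt}=P/\bigcap_p\ker\lambda_p$. This is the definition of \cite[Section 2.3]{FG18}, where $1_qH1_p$ is called $H_{q,p}$ and the restriction of $\lambda(u_e)$ to $H_{r(e),p}$ is called $u_e^p$.

\begin{lemma}\label{LemMatrix}
Let $\epsilon_{pq}$ be the matrix units of $\mathbb K=\K(\ell^2V)$. The formulas $a\mapsto\epsilon_{qq}\ot a$ $(a\in A_q)$ and $u_e\mapsto\epsilon_{s(e)r(e)}\ot w_e$ define isomorphisms $\PP_{\max}\simeq\mathbb K\ot P$ and $\PP_{\vt}\simeq\mathbb K\ot P_{\vt}$.
\end{lemma}

\begin{proof}
The formulas respect \eqref{EqU}. For any $p$, one sees on generators that $\epsilon_{qq'}\ot y\mapsto g_{qp}c_p(y)g_{pq'}$ is the inverse map. The kernel of the action of $\PP_{\max}\simeq\mathbb K\ot P$ on $H1_p$ has the form $\mathbb K\ot I$, and compressing by $1_p$ shows that $I=\ker\lambda_p$. Since $H=\bigoplus_pH1_p$, we get $\ker\lambda=\mathbb K\ot\bigcap_p\ker\lambda_p$.
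\end{proof}

From now on $(P_\bullet,\PP)$ stands for either $(P,\PP_{\max})$ or $(P_{\vt},\PP_{\vt})$, and $i:A\to\PP$ is the canonical map. The corner embeddings $y\mapsto\epsilon_{pp}\ot y$ all define the same invertible element of $KK(P_\bullet,\PP)$, and we use it to identify the two algebras in KK-theory. The restriction of $i$ to $A_p$ then becomes the canonical map $A_p\to P_\bullet$.

\section{Boundary maps}

The defect in \eqref{EqV} can also be filled inside $K$. The action of $A$ and the operators
$$\rho(u_e)=v_e+\theta_{\eta_e,\eta_{\rev e}}$$
satisfy \eqref{EqU}, so they define $\rho:\PP_{\max}\to\LL(K)$.

\begin{lemma}\label{LemRho}
The restriction of $\rho$ to $K_e$ is unitarily equivalent to $\lambda\ot1$ on $H\ot_AX_{\rev e}$. In particular $\rho$ factors through $\PP_{\vt}$.
\end{lemma}

\begin{proof}
By the definition of $R_{\rev e}$,
$$H\ot_AX_{\rev e}=X_{\rev e}\oplus\bigoplus_{r(f)=r(e)}R_f\ot X_{\rev e}=R_{\rev e}\oplus(R_e\ot\eta_{\rev e}).$$
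Erasing the last factor in the second summand gives a unitary onto $K_e$ which commutes with $A$. The operators $\lambda(u_f)\ot1$ and $\rho(u_f)$ insert a first factor $\eta_f$, or erase a first factor $\eta_{\rev f}$, by the same rule. The only exceptions are $\rho(u_e)\eta_{\rev e}=\eta_e$ and $\rho(u_{\rev e})\eta_e=\eta_{\rev e}$. These correspond to $(\lambda(u_e)\ot1)\eta_{\rev e}=\eta_e\ot\eta_{\rev e}$ and $(\lambda(u_{\rev e})\ot1)(\eta_e\ot\eta_{\rev e})=\eta_{\rev e}$.
\end{proof}

We may thus regard $\lambda$ and $\rho$ as representations of $\PP$. Let $Q$ be the projection of $K$ onto $\bigoplus_{e\in E^+}R_e$, and let $Q^\perp=1-Q$. It commutes with $A$ and with every $v_e$, hence with $\rho(\PP)$ modulo compacts. The \emph{boundary class} is
$$x=[(K,\rho,2Q-1)]\in KK^1(\PP,B).$$

\begin{remark}\label{RmkSame}
For $e\in E^+$, the $B_e$-component of $x$ is the class called $x_e^\Gr$ in \cite[Section 3]{FG18}, or $z_e^\Gr$ in the full case. Indeed, that class is defined on $1_{r(e)}H\ot_AX_{\rev e}$ by the projection onto the reduced words ending with $e$, that is, onto the closed span of the tensors $a_0\eta_{e_1}\ot\dots\ot a_{n-1}\eta_{e_n}\ot\eta_{\rev e}b$ with $e_n=e$. Lemma \ref{LemRho} carries this module to $1_{r(e)}K_e$ and this submodule to $1_{r(e)}R_e$.
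\end{remark}

Define the Toeplitz algebra
$$\T=\{(y,F)\in\PP\oplus\LL(K)\ :\ FQ=QF,\ \ F-\rho(y)\in\K(K)\},$$
with its two coordinate maps $\pi:\T\to\PP$ and $\tau:\T\to\LL(K)$. The map $\pi$ has the completely positive contractive section $y\mapsto(y,\,Q\rho(y)Q+Q^\perp\rho(y)Q^\perp)$. Its kernel is
$$J=\K(QK)\oplus\K(Q^\perp K)=\bigoplus_{e\in E}\K(R_e).$$
For $a\in A$, $e\in E$ and $b\in B_e$, define elements of $\T$ by
$$\iota(a)=(a,\rho(a)),\qquad\widehat u_e=(u_e,v_e),\qquad j_e(b)=(0,\theta_{\eta_eb,\eta_e}).$$
Then $\pi\iota=i$, and $\T$ is generated by $\iota(A)$, the $\widehat u_e$ and $J$. Let $j_+,j_-:B\to\T$ be the $*$-homomorphisms whose restrictions to $B_e$, for $e\in E^+$, are $j_e$ and $j_{\rev e}$ respectively.

\begin{lemma}\label{LemToep}
The functors $KK^*(C,-)$ and $KK^*(-,C)$ turn
$$B\oplus B\xrightarrow{\ (j_+,\,j_-)\ }\T\xrightarrow{\ \pi\ }\PP\xrightarrow{\ (x,\,-x)\ }B\oplus B$$
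into six-term exact sequences. In particular $\pi j_\pm=0$, $x\pi=0$ and $(j_+-j_-)x=0$.
\end{lemma}

\begin{proof}
Apply (F2) to the Hilbert $B\oplus B$-module $K\oplus K$, with $\rho\oplus\rho$ and the projection $Q\oplus Q^\perp$. The class of the extension becomes $(x,-x)$ because $2Q^\perp-1=-(2Q-1)$. The map $(j_+,j_-):B\oplus B\to J$ is inverse to the Morita equivalence because $j_e$ is the standard action of $B_e$ on the summand $\eta_eB_e\simeq B_e$ of $R_e$.
\end{proof}

The operators in $\tau(\T)$ are $B$-linear and commute with $Q$, so they preserve every $R_e$. Hence $\widetilde\tau(y,F)=\widetilde F$ defines a representation of $\T$ on $H$. It agrees with $\lambda\pi$ modulo compacts. This is clear on $\iota(A)$ and on the $\widehat u_e$, and on $J$ it follows from $\theta_{\zeta,\zeta'}\ot1=\theta_{\zeta\ot1,\zeta'\ot1}$ for $\zeta,\zeta'\in R_e$. We can therefore set
$$\beta=[\lambda\pi,\widetilde\tau]\in KK(\T,A),\qquad\kappa=[\rho\pi,\tau]\in KK(\T,B),\qquad\alpha=\beta-\bs\kappa\in KK(\T,A).$$

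\begin{proposition}\label{PropEasy}
The following identities hold.
\begin{enumerate}
\item $\alpha\iota=1$ in $KK(A,A)$.
\item $\alpha j_+=d$ and $\alpha j_-=0$ in $KK(B,A)$.
\item $\iota d=j_+-j_-$ in $KK(B,\T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$. We have $\rho\pi\iota=\tau\iota$, so $\kappa\iota=0$. The representations $\lambda\pi\iota$ and $\widetilde\tau\iota$ differ only on the summand $A$ of $H$, where they are left multiplication and $0$. So $\beta\iota=1$.

$(2)$. Let $e\in E$. We have $\pi j_e=0$. The operator $\tau j_e(b)$ acts as $b$ on $\eta_eB_e\simeq B_e$, the operator $\widetilde\tau j_e(b)$ acts as $r_e(b)$ on $\eta_e\ot A_{r(e)}\simeq A_{r(e)}$, and both vanish on the complements. By (F1) and (F3), $\kappa j_\pm=-1$, $\beta j_+=-\br$ and $\beta j_-=-\bs$. Hence $\alpha j_+=\bs-\br$ and $\alpha j_-=0$.

$(3)$. By \eqref{EqV}, $\iota s_e$ is the orthogonal sum of the $*$-homomorphisms $j_e$ and $\sigma_e=\iota s_e(\cdot)\,\widehat u_e\widehat u_e^*$, and the partial isometry $\widehat u_e$ conjugates $\sigma_{\rev e}$ to $\sigma_e$. Thus $\iota s_e-j_e=\iota r_e-j_{\rev e}$ in $KK(B_e,\T)$. We conclude by (F3).
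\end{proof}

\section{The exact sequence}

\begin{theorem}\label{ThmMain}
Let $P_\bullet$ be the full or the vertex-reduced fundamental C*-algebra of an at most countable graph of separable unital C*-algebras with conditional expectations, GNS-faithful or not. For every separable C*-algebra $C$, the following sequences, indexed by $n\in\mathbb Z/2$, are exact:
$$\cdots\longrightarrow KK^n(C,B)\overset{d}{\longrightarrow}KK^n(C,A)\overset{i}{\longrightarrow}KK^n(C,P_\bullet)\overset{x}{\longrightarrow}KK^{n+1}(C,B)\longrightarrow\cdots$$
$$\cdots\longleftarrow KK^n(B,C)\overset{d}{\longleftarrow}KK^n(A,C)\overset{i}{\longleftarrow}KK^n(P_\bullet,C)\overset{x}{\longleftarrow}KK^{n+1}(B,C)\longleftarrow\cdots$$
\end{theorem}

For a finite graph, the groups involving $A$ and $B$ split as direct sums over $V$ and $E^+$. By Remark \ref{RmkSame} we then recover Theorems 4.1 and 4.5 of \cite{FG18}, with the same maps.

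The main point is the identity $i\alpha=\pi$. To prove it we deform the representation $\lambda\ot1$ on the Hilbert $\PP$-module
$$Z=H\ot_A\PP=\PP\oplus Z^\circ,\qquad Z^\circ=\bigoplus_{e\in E}R_e\ot_{r_e}1_{r(e)}\PP.$$
The operator $\widetilde v_e\ot1$ maps $1_{r(e)}Z\ominus D_{\rev e}$ unitarily onto $1_{s(e)}Z\ominus D_e$, where
$$D_e=1_{s(e)}\PP\oplus(\eta_e\ot1_{r(e)}\PP)\simeq1_{s(e)}\PP\oplus1_{r(e)}\PP.$$
The projection onto $D_e$ is compact, and $s_e(b)$ acts on $D_e$ as $\mathrm{diag}(s_e(b),r_e(b))$. For $t\in[0,1]$, put $t'=\sqrt{1-t^2}$ and fill the defect with the Halmos dilation of $tu_e$:
$$U_{e,t}=\begin{pmatrix}t\,u_e&t'\\ t'&-t\,u_e^*\end{pmatrix}:D_{\rev e}\longrightarrow D_e.$$
By \eqref{EqU}, this operator is unitary, $U_{e,t}^*=U_{\rev e,t}$ and $s_e(b)U_{e,t}=U_{e,t}r_e(b)$. We extend it by zero to $Z$. Then
$$\phi_t(a)=\lambda(a)\ot1\quad(a\in A),\qquad\phi_t(u_e)=\widetilde v_e\ot1+U_{e,t}$$
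define a representation $\phi_t:\PP_{\max}\to\LL(Z)$. One sees on generators that $\phi_0=\lambda\ot1$, that $\phi_t$ agrees with $\phi_0$ modulo compacts, and that $t\mapsto\phi_t$ is pointwise norm continuous.

The next lemma is needed only in the vertex-reduced case. It plays the role that Fell's absorption principle plays for groups.

\begin{lemma}\label{LemAbs}
If $\PP=\PP_{\vt}$, then every $\phi_t$ factors through $\PP_{\vt}$.
\end{lemma}

\begin{proof}
Since $\PP$ acts faithfully on $H$, the representation $\phi_t$ has the same kernel as $\psi_t=\phi_t\ot1$ on
$$Y=Z\ot_{\PP}H=H\oplus\bigoplus_{e\in E}R_e\boxtimes1_{r(e)}H.$$
Here $\boxtimes$ stands for $\ot_{r_e}$, to distinguish it from the tensor signs inside $R_e$ and $H$. As $\phi_0$ vanishes on $\ker\lambda$, it is enough to show that $\psi_t$ is unitarily equivalent to $\psi_0$.

\emph{A decomposition of $Y$.} Write $H=\bigoplus_{n\geq0}H^n$ according to the length of paths, with $H^0=A$. Write also $1_{s(e)}H=H_e\oplus H'_e$, where $H_e$ is the closed span of the tensors with first factor $\eta_e$. Both summands are graded and invariant under $s_e(B_e)$, and $u_e$ maps $H'_{\rev e}$ onto $H_e$ by $h\mapsto\eta_e\ot h$. We get an $A$-invariant decomposition
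$$Y=Y'\oplus Y'',\qquad Y'=H\oplus\bigoplus_eR_e\boxtimes H'_{\rev e},\qquad Y''=\bigoplus_eR_e\boxtimes H_{\rev e}.$$
If the path $\omega$ ends with $e$, replacing $\boxtimes$ by $\ot$ identifies $X_\omega\boxtimes H'_{\rev e}$ with the part of $H$ indexed by the paths that begin with $\omega$. Hence $Y'$ consists of $n+1$ copies of each $H^n$:
$$Y'\simeq\bigoplus_{n\geq0}H^n\ot\C^{n+1}.$$
We write $h[\nu]$ for the vector corresponding to $h\in H^n$ and $\nu\in\C^{n+1}$. In the standard basis $\delta_0,\dots,\delta_n$, the vector $h[\delta_0]$ is $h$ in the first summand of $Y$, and for $k\geq1$ the vector $h[\delta_k]$ is $h$ with its $k$-th tensor sign replaced by $\boxtimes$.

Let $S:\C^{n+1}\to\C^{n+2}$ be the isometry with $S\delta_0=t\delta_0+t'\delta_1$ and $S\delta_k=\delta_{k+1}$ for $k\geq1$. The complement of its range is spanned by the unit vector $\mu=t'\delta_0-t\delta_1$. For $h\in H'_{\rev e}\cap H^n$ we have
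\begin{equation}\label{EqPsi}
\psi_t(u_e)\,h[\nu]=(u_eh)[S\nu],\qquad\psi_t(u_e)(\eta_{\rev e}\boxtimes u_eh)=(u_eh)[\mu].
\end{equation}
Indeed, the first formula is the first column of $U_{e,t}$ when $\nu=\delta_0$, and the definition of $v_e$ when $\nu=\delta_k$ with $k\geq1$. The second formula is the second column of $U_{e,t}$. For $\psi_0$ the same formulas hold with $S$ replaced by the shift $\delta_k\mapsto\delta_{k+1}$ and $\mu$ replaced by $\delta_0$.

\emph{The unitary.} Define unitary matrices $W_n$ on $\C^{n+1}$ recursively by
$$W_0=1,\qquad W_{n+1}\delta_0=\mu,\qquad W_{n+1}\delta_{k+1}=SW_n\delta_k\quad(0\leq k\leq n).$$
Let $W$ be the unitary on $Y$ that is the identity on $Y''$ and sends $h[\nu]$ to $h[W_n\nu]$ for $h\in H^n$. It commutes with $A$. So it remains to prove that $\psi_t(u_e)W=W\psi_0(u_e)$ on $1_{r(e)}Y$ for every $e\in E$. This module is the direct sum of the following three parts.
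\begin{enumerate}
\item The closed span $M_e$ of $\eta_{\rev e}\boxtimes H_e$ and the $h[\nu]$ with $h\in H'_{\rev e}$. Here the equality follows from \eqref{EqPsi} and the definition of $W_{n+1}$.
\item The closed span of the $h[\nu]$ with $h\in H_{\rev e}$. By \eqref{EqPsi} this is $\psi_0(u_{\rev e})M_{\rev e}$. For $m\in M_{\rev e}$, case $(1)$ for the edge $\rev e$ gives
$$\psi_t(u_e)W\psi_0(u_{\rev e})m=\psi_t(u_e)\psi_t(u_{\rev e})Wm=Wm=W\psi_0(u_e)\psi_0(u_{\rev e})m.$$
\item The complement of $\eta_{\rev e}\boxtimes H_e$ in $1_{r(e)}Y''$. It is orthogonal to $D_{\rev e}\ot_\PP H$. So $\psi_t(u_e)$ and $\psi_0(u_e)$ both act on it as $v_e\boxtimes1$, which preserves $Y''$. The equality holds because $W=1$ on $Y''$.\qedhere
\end{enumerate}
\end{proof}

In both cases, then, $(\phi_t)$ is a path of representations of $\PP$.

\begin{lemma}\label{LemKey}
We have $i\alpha=\pi$ in $KK(\T,\PP)$.
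\end{lemma}

\begin{proof}
By (F1), $i\beta=[\phi_0\pi,\widetilde\tau\ot1]=[\phi_1\pi,\widetilde\tau\ot1]$. The matrices $U_{e,1}$ are diagonal, so the last pair splits along $Z=\PP\oplus Z^\circ$. On $\PP$, the representation $\phi_1$ is left multiplication and $\widetilde\tau\ot1$ is zero. This summand contributes $\pi$.

The class $i\bs\kappa$ is given by the pair $(\rho\pi\ot1,\tau\ot1)$ on $\bigoplus_{e\in E^+}K_e\ot_{s_e}1_{s(e)}\PP$. By \eqref{EqU}, the formulas
$$\zeta\ot y\mapsto\zeta\ot y\quad(\zeta\in R_{\rev e}),\qquad\zeta\ot y\mapsto-\zeta\ot u_e^*y\quad(\zeta\in R_e),\qquad e\in E^+,$$
define a unitary from this module onto $Z^\circ$. It carries $F\ot1$ to $\widetilde F\ot1$ whenever $F$ commutes with $Q$. For $e\in E^+$ it carries $\theta_{\eta_e,\eta_{\rev e}}\ot1$ to the map $\eta_{\rev e}\ot y\mapsto-\eta_e\ot u_e^*y$, which is the lower right entry of $U_{e,1}$. Hence it carries $\tau\ot1$ to $\widetilde\tau\ot1$ and $\rho\ot1$ to $\phi_1$, and $Z^\circ$ contributes $i\bs\kappa$. Thus $i\beta=\pi+i\bs\kappa$.
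\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We use Proposition \ref{PropEasy} and Lemma \ref{LemKey} throughout. By Lemma \ref{LemToep}, both sequences are complexes:
$$i\,d=\pi\iota d=\pi(j_+-j_-)=0,\qquad x\,i=x\pi\iota=0,\qquad d\,x=\alpha(j_+-j_-)x=0.$$
In each case below, the elements $z$ or $z_\pm$ are provided by Lemma \ref{LemToep}. For the first sequence:
\begin{itemize}
\item Let $y\in KK^*(C,A)$ with $iy=0$. Then $\pi\iota y=0$, so $\iota y=j_+z_++j_-z_-$, and $y=\alpha\iota y=dz_+$.
\item Let $y\in KK^*(C,\PP)$ with $xy=0$. Then $y=\pi z=i(\alpha z)$.
\item Let $y\in KK^*(C,B)$ with $dy=0$. Then $j_+y-j_-y=\iota dy=0$, so $(y,-y)=(xz,-xz)$.
\end{itemize}
For the second sequence:
\begin{itemize}
\item Let $y\in KK^*(A,C)$ with $yd=0$. Then $y\alpha j_\pm=0$, so $y\alpha=z\pi$, and $y=y\alpha\iota=zi$.
\item Let $y\in KK^*(\PP,C)$ with $yi=0$. Then $y\pi=yi\alpha=0$, so $y=(z_+-z_-)x$.
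\item Let $y\in KK^*(B,C)$ with $yx=0$. Then $(y,0)=(zj_+,zj_-)$, so $y=z(j_+-j_-)=(z\iota)d$.\qedhere
\end{itemize}
\end{proof}

\section{Applications}

The comparison of the full and vertex-reduced algebras was not used above, even for one edge, and it now follows. For finite graphs it is \cite[Theorem 5.2]{FG18}. For infinite graphs it is stated without proof in \cite[Remark 5.3]{FG18}.

\begin{corollary}
For every at most countable graph of separable unital C*-algebras with conditional expectations, the quotient map $P\to P_{\vt}$ is a KK-equivalence.
\end{corollary}

\begin{proof}
By Lemma \ref{LemMatrix} we may consider $\lambda:\PP_{\max}\to\PP_{\vt}$ instead. With subscripts marking the two cases, the definitions give $\lambda i_{\max}=i_{\vt}$ and $x_{\vt}\lambda=x_{\max}$. By Theorem \ref{ThmMain} and the five lemma, composition with $\lambda$ is a bijection $KK(C,\PP_{\max})\to KK(C,\PP_{\vt})$ for every separable $C$. Surjectivity for $C=\PP_{\vt}$ gives $z$ with $\lambda z=1$. Then $\lambda(z\lambda-1)=0$, and injectivity for $C=\PP_{\max}$ gives $z\lambda=1$.
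\end{proof}

Consequences for the K-amenability of discrete quantum groups are discussed in \cite[Section 5]{FG18}.

\begin{thebibliography}{BNW13}

\bibitem[Bl98]{Bl98} B. Blackadar, \emph{K-theory for operator algebras}, second edition, MSRI Publications 5, Cambridge University Press, 1998.

\bibitem[BNW13]{BNW13} J. Brodzki, G. A. Niblo and N. Wright, K-theory and exact sequences of partial translation algebras, arXiv:1304.7130.

\bibitem[Cu82]{Cu82} J. Cuntz, The K-groups for free products of C*-algebras, in \emph{Operator algebras and applications}, Proc. Sympos. Pure Math. 38, Part 1, Amer. Math. Soc., 1982.

\bibitem[CS86]{CS86} J. Cuntz and G. Skandalis, Mapping cones and exact sequences in KK-theory, \emph{J. Operator Theory} 15 (1986), 163--180.

\bibitem[FF14]{FF14} P. Fima and A. Freslon, Graphs of quantum groups and K-amenability, \emph{Adv. Math.} 260 (2014), 233--280.

\bibitem[FG18]{FG18} P. Fima and E. Germain, The KK-theory of fundamental C*-algebras, \emph{Trans. Amer. Math. Soc.} 370 (2018), 7051--7079. Numbering as in arXiv:1612.08558.

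\bibitem[FG20]{FG20} P. Fima and E. Germain, The KK-theory of amalgamated free products, \emph{Adv. Math.} 369 (2020); arXiv:1510.02418.

\bibitem[Ge96]{Ge96} E. Germain, KK-theory of reduced free-product C*-algebras, \emph{Duke Math. J.} 82 (1996), 707--723.

\bibitem[Ge97]{Ge97} E. Germain, KK-theory of the full free product of unital C*-algebras, \emph{J. Reine Angew. Math.} 485 (1997), 1--10.

\bibitem[Ha16]{Ha16} K. Hasegawa, KK-equivalence for amalgamated free product C*-algebras, \emph{Int. Math. Res. Not.} (2016); arXiv:1510.02061.

\bibitem[Ha19]{Ha19} K. Hasegawa, Bass--Serre trees of amalgamated free product C*-algebras, \emph{Int. Math. Res. Not.} (2019); arXiv:1609.08837.

\bibitem[JV84]{JV84} P. Julg and A. Valette, K-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree, \emph{J. Funct. Anal.} 58 (1984), 194--215.

\bibitem[Pi86]{Pi86} M. Pimsner, KK-groups of crossed products by groups acting on trees, \emph{Invent. Math.} 86 (1986), 603--634.

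\bibitem[Pi97]{Pi97} M. Pimsner, A class of C*-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$, in \emph{Free probability theory}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem[PV82]{PV82} M. Pimsner and D. Voiculescu, K-groups of reduced crossed products by free groups, \emph{J. Operator Theory} 8 (1982), 131--156.

\bibitem[Th03]{Th03} K. Thomsen, On the KK-theory and the E-theory of amalgamated free products of C*-algebras, \emph{J. Funct. Anal.} 201 (2003), 30--56.

\bibitem[Ue08]{Ue08} Y. Ueda, Remarks on HNN extensions in operator algebras, \emph{Illinois J. Math.} 52 (2008), 705--725.

\bibitem[Ve04]{Ve04} R. Vergnioux, K-amenability for amalgamated free products of amenable discrete quantum groups, \emph{J. Funct. Anal.} 212 (2004), 206--221.

\end{thebibliography}

\end{document}
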